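\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lb}[1]{\langle#1\rangle}
\newcommand{\mc}{\mathcal}
\newcommand{\wti}{\widetilde}
\newcommand{\Si}{\Sigma}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Index}{index}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ric}{Ric}

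\title[Jacobi fields without index bounds]{Jacobi fields on limits of free boundary minimal hypersurfaces without index bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10, 53C42}
\keywords{free boundary minimal surfaces, Jacobi fields, touching set, capacity}

\begin{document}

\begin{abstract}
Suppose that a smooth, possibly improper, free boundary minimal hypersurface is the limit of other such hypersurfaces, with any multiplicity, and that the convergence is smooth away from a compact set. We prove that the limit (or its double cover) has a non-trivial Jacobi field, unless deleting this set lowers its Morse index. In particular the set may be any set of capacity zero. No bound on the dimension or on the index of the sequence is assumed, and for multiplicity one the result holds for varifolds of any codimension. We show by a gluing construction that both the index criterion and the capacity condition are sharp.
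\end{abstract}

\maketitle

\section{Introduction}

Let $M^{n+1}$ be a compact Riemannian manifold with smooth boundary. A compact embedded hypersurface $\Si\subset M$ with $\partial\Si\subset\partial M$ is a \emph{free boundary minimal hypersurface} (FBMH) if it is minimal and orthogonal to $\partial M$ along $\partial\Si$. We allow $\partial\Si$ to be empty. As in the min-max theory of Li-Zhou \cite{LZ}, we only ask $\Si$ to be \emph{almost properly embedded}, so that the \emph{touching set} $\mc S(\Si)=\mathrm{int}(\Si)\cap\partial M$ may be non-empty.

One expects a FBMH which is a limit of other FBMHs to be degenerate. This principle is behind the generic finiteness of FBMHs with bounded area and index, which is used in the Morse index estimates of \cite{GLWZ}. The difficulty in proving it is that boundary components of the sequence may collapse onto the touching set of the limit. Guang-Wang-Zhou \cite[Theorem 1.2]{GWZ} constructed a Jacobi field when the multiplicity is one, and Wang \cite{Wa} did so for higher multiplicity. Both theorems assume that $2\le n\le6$ and that the sequence has bounded Morse index away from its touching sets. The convergence is then smooth away from a finite set.

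The purpose of this paper is to remove these assumptions and to find the condition under which the principle holds. For a compact set $\W\subset\Si$, let $\Index(\Si\setminus\W)$ be the Morse index for variations which vanish near $\W$. We write $\Index(\Si)$ for the index with respect to all normal variations. Our first main result is the following.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and let $\Si\subset M^{n+1}$ be a connected, almost properly embedded FBMH. Suppose that almost properly embedded FBMHs $\Si_k\ne\Si$ converge to $\Si$ as varifolds with multiplicity $m$, and smoothly away from a compact set $\W\subset\Si$. Consider the condition
\begin{equation}\label{E:index}
\Index(\Si\setminus\W)=\Index(\Si).
\end{equation}
\begin{enumerate}
\item If $m=1$ and \eqref{E:index} holds, then $\Si$ has a non-trivial Jacobi field.
\item If $m\ge2$, $\Si$ is two-sided and \eqref{E:index} holds, then $\Si$ has a positive Jacobi field.
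\item If $m\ge2$ and $\Si$ is one-sided, then (2) holds for the two-sided double cover of $\Si$ and the preimage of $\W$.
\end{enumerate}
\end{theorem}

Condition \eqref{E:index} is automatic when $\W$ has capacity zero, for instance when $\mc H^{n-2}(\W)<\infty$. So Theorem \ref{thm:main} contains the theorems of \cite{GWZ,Wa} just mentioned.

Our second main result describes multiplicity one limits with no further hypothesis, in any codimension. Here $\nu$ is the inward unit normal of $\partial M$, $\mc L$ is the Jacobi operator of $\Si$, and $\mc Bu=0$ is the linearized free boundary condition. See Section \ref{S:prelim} for the definitions.

\begin{theorem}\label{thm:one}
Let $2\le n<\dim M$ and let $\Si^n\subset M$ be a connected, almost properly embedded free boundary minimal submanifold. Suppose that free boundary minimal varifolds $V_k\ne|\Si|$ converge to $|\Si|$. Then there are a non-zero normal section $u\in W^{1,2}\cap L^\infty$ and a measure $\mu\ge0$ of finite energy on $\mc S(\Si)$ such that
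\begin{equation}\label{E:limit}
\mc Lu=\nu\,\mu,\qquad \mc Bu=0,\qquad \lb{u,\nu}\ge0\ \text{ quasi-everywhere on }\mc S(\Si).
\end{equation}
The supports of the boundary measures of $V_k$ accumulate at every point of $\spt\mu$. If $\Index(\Si\setminus\spt\mu)=\Index(\Si)$, then $u$ is a Jacobi field.
\end{theorem}

Our third main result is a converse to Theorem \ref{thm:main}. We write $\lambda_j(\Si\setminus\W)$ for the Dirichlet eigenvalues of $-\mc L$ on $\Si\setminus\W$.

\begin{theorem}\label{thm:sharp}
Let $\Si^n$, $n\ge2$, be a closed, connected, embedded, two-sided minimal hypersurface in a Riemannian manifold. Assume that $\Si$ has index $I\geq 1$ and no non-trivial Jacobi field. Let $\W\subset\Si$ be compact, and assume one of the following:
\begin{enumerate}
\item $\lambda_I(\Si\setminus\W)>0$;
\item $\W$ is a neighborhood of a compact set for which \eqref{E:index} fails.
\end{enumerate}
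Then there are a smooth compact domain $M\supset\Si$ with $\Si\cap\partial M\subset\W$, and properly embedded FBMHs $\Si_k\ne\Si$ in $M$, which converge to $\Si$ with multiplicity one and smoothly away from $\W$.
\end{theorem}

Thus, for such a $\Si$ and an open set $O\subset\Si$, a sequence of this kind which converges smoothly away from a compact subset of $O$ exists in some domain $M$ if and only if deleting some compact subset of $O$ lowers the index. We record some further consequences.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item A connected, two-sided, almost properly embedded FBMH with $\lambda_1(\Si)>0$ is not a varifold limit of other FBMHs, with any multiplicity.
\item In any codimension, let a connected free boundary minimal surface $\Si^2$ be the multiplicity one varifold limit of free boundary minimal surfaces $\Si_k\ne\Si$ with a bounded number of boundary components. Then $\Si$ has a non-trivial Jacobi field.
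\item Let $\W$ be any compact set of positive capacity in a closed connected Riemannian manifold $\Si^n$. Then $\Si$ embeds isometrically in some $M^{n+1}$ as a FBMH which has no non-trivial Jacobi field, and which is a multiplicity one limit of other FBMHs, smoothly away from $\W$.
\end{enumerate}
\end{corollary}

\begin{remark}
The limit $\Si$ is assumed to be smooth throughout. In Theorem \ref{thm:sharp} the ambient metric is given, but the domain $M$ is part of the construction. In the borderline case $\lambda_I(\Si\setminus\W)=0$, the theorem applies to every compact neighborhood of $\W$, and we make no claim for $\W$ itself.
\end{remark}

We briefly review related work. Jacobi fields were obtained from normalized heights by Simon \cite{Si}, and by Sharp \cite{Sh} for closed minimal hypersurfaces of bounded area and index. Ambrozio-Carlotto-Sharp \cite[Theorem 5]{ACS} treated FBMHs in all dimensions when $\W$ is finite and the limit is properly embedded. They also pointed out the problem of collapsing half-catenoids \cite[Remark 6]{ACS}. The solutions in \cite{GWZ,Wa} use the index bound and curvature estimates at the scale of the collapse, and in \cite{Wa} also a Harnack inequality on domains with finitely many holes. Recently Bellettini-Li-Parise-Sarnataro \cite{BLPS} proved sheeting and compactness theorems for stable FBMHs in all dimensions. For stable sequences their results rule out the collapse. On the side of constructions, singular solutions of the Jacobi equation are the starting point of the linearized doubling method of Kapouleas \cite{Ka} and Kapouleas-McGrath \cite{KM}. Chu-Stern \cite{CS} used the electrostatic energy of the Jacobi operator to double minimal surfaces of index one. Our proof of Theorem \ref{thm:sharp} borrows this point of view.

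\vspace{1em}
Let us describe the main ideas. Near a touching point $q$, the height of $\Si_k$ above $\Si$ is almost subharmonic, and its Riesz measure is the boundary measure of $\Si_k$. As observed in \cite{GWZ}, $\Si$ and $\partial M$ separate at most quadratically, so the height is at least $-C\rho^2$ within distance $\rho$ of $q$. We use this at a scale $\rho$ for which $\rho^2$ is small compared with the $L^1$ norm of the height, and we prove a Riesz formula on the varifold down to that scale. It bounds the normalized height and the potential of the boundary measure at the same time, and it gives the sign in \eqref{E:limit}. No curvature estimate is needed. The two signs in \eqref{E:limit} imply that the second variation of $u$ is non-positive. Hence $u$ is either a Jacobi field or accounts for a loss of index.

For the converse, a loss of index gives a signed measure on $\W$ whose potential has the same sign as the measure. We replace it by point charges and attach a half-catenoid at each of them. There is no balancing condition, because we are free to move and tilt $\partial M$ near each neck.

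\vspace{1em}
Section \ref{S:prelim} contains notation and preliminary lemmas. The height estimates are proved in Section \ref{S:height}, and Theorems \ref{thm:main} and \ref{thm:one} in Section \ref{S:Jacobi}. Theorem \ref{thm:sharp} and Corollary \ref{cor:main} are proved in Section \ref{S:sharp}, using a gluing result from the Appendix.

\section{Preliminaries}\label{S:prelim}

We regard $M$ as a domain in a closed manifold $\wti M$, isometrically embedded in some $\R^L$. Geodesic balls of $\wti M$ are denoted by $B_r(x)$. Let $d$ be the signed distance to $\partial M$, positive in $M$, and put $\nu=\nabla d$ near $\partial M$.

In Sections \ref{S:prelim}--\ref{S:Jacobi}, $\Si^n\subset M$ is a compact, connected, embedded minimal submanifold with $2\le n<\dim M$, $\partial\Si\subset\partial M$, and outward conormal $\eta=-\nu$. We write $K=\mc S(\Si)$. Since $\Si$ is transverse to $\partial M$ along $\partial\Si$, the set $K$ is compact and disjoint from $\partial\Si$. At points of $K$, the vector $\nu$ is normal to $\Si$.

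\subsection{The Morse index and capacity}
On sections of the normal bundle, the second variation form is
\[
Q(\phi,\psi)=\int_\Si\big(\lb{\nabla\phi,\nabla\psi}-\lb{\mc P\phi,\psi}\big)-\int_{\partial\Si}h(\phi,\psi).
\]
Here $h=-\nabla^2d$, and $\mc P$ is the usual symmetric endomorphism, equal to $|A|^2+\Ric(\mathbf n,\mathbf n)$ in codimension one. We set $\mc L=\Delta^\perp+\mc P$ and $\lb{\mc B\phi,\psi}=\lb{\nabla_\eta\phi,\psi}-h(\phi,\psi)$. A \emph{Jacobi field} is a solution of $\mc L\phi=0$, $\mc B\phi=0$.

For compact $\W\subset\Si$, let $H(\Si\setminus\W)$ be the $W^{1,2}$-closure of the smooth sections vanishing near $\W$. Then $\lambda_j(\Si\setminus\W)$ and $\Index(\Si\setminus\W)$ are the eigenvalues and the index of $Q$ on this space. If $\W=\Si$, they are $+\infty$ and $0$. Capacity always means $W^{1,2}$-capacity on $\Si$. If $\W$ has capacity zero, then $H(\Si\setminus\W)=W^{1,2}$, so \eqref{E:index} holds.

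Put $\mathsf k(r)=r^{2-n}$ for $n\ge3$ and $\mathsf k(r)=1+|\log r|$ for $n=2$. A measure $\mu\ge0$ with compact support in $\mathrm{int}(\Si)$ has \emph{finite energy} if $\iint\mathsf k(\dist(y,y'))\,d\mu\,d\mu<\infty$. We use the following classical facts, for which see \cite{AH}.
\begin{itemize}
\item A $W^{1,2}$ function has Lebesgue points quasi-everywhere, that is, off a set of capacity zero. We always use this representative.
\item A measure of finite energy vanishes on sets of capacity zero, and integration against it is continuous on $W^{1,2}$.
\item If $\Si$ is closed, every Borel set of positive capacity contains the support of a non-zero measure of finite energy.
\item If $\Si$ is closed, a $W^{1,2}$ function which vanishes quasi-everywhere on $\W$ belongs to $H(\Si\setminus\W)$.
\end{itemize}

\subsection{Varifolds and convergence}
For an $n$-plane $S$, we write $\nabla^Sf$ for the projection of $\nabla f$ to $S$, and $\Delta_Sf=\tr_S\nabla^2f$.

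\begin{definition}
An integral $n$-varifold $V$ supported in $M$ is a \emph{free boundary minimal varifold} if there is a finite measure $\sigma\ge0$ on $\partial M$, its \emph{boundary measure}, such that
\begin{equation}\label{E:first}
\int\dv_SX\,dV=-\int\lb{X,\nu}\,d\sigma\qquad\text{for all $C^1$ vector fields $X$ on $\wti M$}.
\end{equation}
\end{definition}

An almost properly embedded free boundary minimal submanifold is an example, with $\sigma$ the volume measure of its boundary.

Let hypersurfaces $\Si_k$ converge to $m|\Si|$ as varifolds. We say that the convergence is \emph{smooth away from $\W$} if, near each point of $\Si\setminus\W$ and for large $k$, $\Si_k$ consists of $m$ disjoint graphs over $\Si$ which converge smoothly to $\Si$. Near $\partial\Si$, graphs are taken along the flow of a vector field tangent to $\partial M$, as in \cite{ACS,GWZ}. In particular $\partial\Si_k$ does not accumulate at points of $K\setminus\W$.

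\subsection{A mean value inequality}
Let $V$ be a free boundary minimal varifold and $f\ge0$. Testing \eqref{E:first} with $f$ times an extension of $\nu$ gives
\begin{equation}\label{E:trace}
\int f\,d\sigma\le C\int(|\nabla^Sf|+f)\,dV.
\end{equation}
The Sobolev inequality for integral varifolds \cite[\S7]{Al}, \cite{MS} bounds $\|f\|_{L^{n/(n-1)}(V)}$ by a multiple of $\int|\nabla^Sf|\,dV+\int f\,d\|\delta V\|$, with $\delta V$ taken in $\R^L$. Hence
\begin{equation}\label{E:Sobolev}
\|f\|_{L^{n/(n-1)}(V)}\le C\int(|\nabla^Sf|+f)\,dV.
\end{equation}
The monotonicity formula at the free boundary \cite{GJ,LZ} gives
\begin{equation}\label{E:mass}
\|V\|(B_r(q))\le C\|V\|(M)\,r^n\qquad\text{for }q\in\partial M.
\end{equation}
These constants depend only on $M$.

\begin{lemma}\label{lem:Moser}
Let $r$ be small and let $f>0$ be smooth on $B_r(x)$. Suppose that in this ball $\Delta_Sf\ge-br^{-2}f$ holds $V$-almost everywhere and $\partial_\nu f\ge-br^{-1}f$ holds on $\spt\sigma$. Then
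\[
\sup_{B_{r/2}(x)\cap\spt V}f\le C(M,b)\,r^{-n}\int_{B_r(x)}f\,dV.
\]
\end{lemma}

\begin{proof}
Test \eqref{E:first} with $\zeta^2f^{p-1}\nabla f$, where $p\ge2$ and $\zeta$ is a cutoff function. Estimating the boundary term by \eqref{E:trace} and absorbing, we get
\[
\int|\nabla^S(\zeta f^{p/2})|^2\,dV\le Cp^2\int(r^{-2}\zeta^2+|\nabla\zeta|^2)f^p\,dV.
\]
By \eqref{E:Sobolev}, $\|\zeta^2f^p\|_{L^{n/(n-1)}}$ is at most $Cr$ times the right hand side. Moser iteration, followed by the usual interpolation from $L^2$ to $L^1$, proves the lemma.
\end{proof}

The case $f=1$ is a lower bound for mass ratios. So if $V_k\to m|\Si|$, then $\spt V_k\to\Si$ in Hausdorff distance.

\subsection{Test vector fields}
Extend $\Si$ slightly across $\partial M$ to a submanifold $\Si'$ of $\wti M$. Smooth sections over $\Si$ are extended smoothly to $\Si'$. Let $\pi$ be the nearest point projection to $\Si'$. For $x$ near $\Si$, write
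\[
x=\exp_{\pi(x)}\xi(x),\qquad w(x)=|\xi(x)|.
\]
A bar denotes parallel transport from $\pi(x)$ to $x$. Let $P_N$ be the projection onto the transported normal space, and define the \emph{tilt} $e\geq0$ of an $n$-plane $S$ at $x$ by $e^2=\tr(P_SP_N)$. It is comparable to the distance from $S$ to the transported tangent space, and $|\nabla^Sw|\le e$. For a normal section $\phi$ and an orthonormal tangent frame $\{e_i\}$ of $\Si'$, set
\[
X_\phi=\bar\phi-\sum_i\lb{\xi,\nabla_{e_i}\phi}\,\bar e_i.
\]

\begin{lemma}\label{lem:fields}
At points $x\in M$ near $\Si$, and for all $S$,
\begin{align}
\Delta_S(w^2/2)&=e^2+O(w^2+we^2),\label{E:w2}\\
\dv_SX_\phi&=-\lb{\xi,\mc L\phi}+O\big((w^2+e^2)(|\phi|+|\nabla\phi|)+w(w+e)|\nabla^2\phi|\big),\label{E:divX}
\end{align}
where $\phi$ and its derivatives are evaluated at $\pi(x)$. At points $x\in\partial M$ near $\partial\Si$,
\begin{equation}\label{E:bdry}
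\partial_\nu w^2=O(w^2),\qquad\text{and}\qquad\lb{X_\phi,\nu}=O(\|\phi\|_{C^2}w^2)\ \text{ if }\mc B\phi=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $y=\pi(x)$. Near $\partial M$ we have
\begin{equation}\label{E:d}
d(x)=d(y)+\lb{\xi,\nu(y)}+O(w^2).
\end{equation}
Near $\partial\Si$, $|d(y)|$ is comparable to $\dist(y,\partial\Si)$, and the normal part of $\nu(y)$ is $O(|d(y)|)$. So $\dist(y,\Si)=O(w^2)$ if $x\in M$, and $\dist(y,\partial\Si)=O(w^2)$ if $x\in\partial M$ is near $\partial\Si$. In particular the mean curvature $H'$ of $\Si'$ at $y$ is $O(w^2)$.

By the Riccati equation, $\nabla^2(w^2/2)=P_N-\lb{A,\xi}+O(w^2)$ in a parallel frame, where the second term acts on tangential components. Its trace over $S$ is $\lb{H',\xi}+O(we^2)$. This gives \eqref{E:w2}.

The quantity $\dv_SX_\phi$ is linear in $(\phi,\nabla\phi,\nabla^2\phi)(y)$. Its coefficients are smooth in $(x,S)$, and those of $\nabla^2\phi$ vanish when $\xi=0$. At $\xi=0$, $S=T_y\Si'$, it equals $-\lb{H',\phi}$. We differentiate it at $\ep=0$ along the tangent planes of the graph of $\ep\psi$, for an arbitrary normal section $\psi$. The field $\bar\phi$ contributes the second variation integrand $\lb{\nabla\psi,\nabla\phi}-\lb{\mc P\psi,\phi}$. The other term contributes
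\[
-\dv_{\Si'}\Big(\sum_i\lb{\psi,\nabla_{e_i}\phi}e_i\Big)=-\lb{\nabla\psi,\nabla\phi}-\lb{\psi,\Delta^\perp\phi}.
\]
The sum is $-\lb{\psi,\mc L\phi}$, and Taylor's theorem gives \eqref{E:divX}.

Finally let $x\in\partial M$ be near $\partial\Si$. Up to errors $O(w^2)$ we may assume that $y\in\partial\Si$. Then $\lb{\bar\xi,\nu}=O(w^2)$, and
$\lb{X_\phi,\nu}=\nabla^2d(\xi,\phi)+\lb{\xi,\nabla_\eta\phi}+O(w^2)=\lb{\xi,\mc B\phi}+O(w^2)$.
\end{proof}

For $w_\ep=(w^2+\ep^2)^{1/2}$, it follows from \eqref{E:w2} and $|\nabla^Sw|\le e$ that
\begin{equation}\label{E:weps}
\Delta_Sw_\ep\ge-C(w+e^2),\qquad|\nabla w_\ep|\le1.
\end{equation}

\section{Height estimates}\label{S:height}

In this section $V_k\ne m|\Si|$ are free boundary minimal varifolds converging to $m|\Si|$, with $m\ge1$. We take $k$ large and drop it from the notation. Constants $C$ depend only on $M$, $\Si$ and $m$. Set
\[
t=\max_{\spt V}w,\qquad\La=\int w\,dV.
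\]
Then $t\to0$ and $\La\le Ct$. Also $\La>0$. Otherwise $V$ is supported in $\Si$ and, since $\nu$ is normal to $\Si$ on $K$, it is stationary inside $\mathrm{int}(\Si)$. The constancy theorem would then give $V=m|\Si|$.

Since $\Si\cap\partial M=\partial\Si\cup K$, we can write $\sigma=\sigma^\partial+\sigma^K$, where the supports of the two parts approach $\partial\Si$ and $K$ respectively. Near $K$, let $\hat\nu$ be the unit normal section of $\Si$ in the direction of the normal part of $\nu$.

\begin{lemma}\label{lem:energy}
We have $\sigma^K(M)\le C\La$ and $\int(e^2+w^2)\,dV+\int w^2\,d\sigma\le Ct\La$.
\end{lemma}

\begin{proof}
Testing \eqref{E:first} with $\nabla(w^2/2)$ and using \eqref{E:w2} and \eqref{E:bdry}, we get
\[
\tfrac12\int e^2\,dV\le C\int w^2\,dV+C\int w^2\,d\sigma^\partial+t\,\sigma^K(M).
\]
By \eqref{E:trace}, $\int w^2d\sigma\le C\int(we+w^2)\,dV$. Therefore
\[
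\int(e^2+w^2)\,dV+\int w^2\,d\sigma\le Ct\,(\La+\sigma^K(M)).
\]
Next test with $X_\phi$, where $\phi=\hat\nu$ near $K$ and $\phi=0$ near $\partial\Si$. By \eqref{E:divX}, $\frac12\sigma^K(M)\le C\La+C\int e^2dV$. The two inequalities prove the lemma, since $t\to0$.
\end{proof}

\begin{lemma}\label{lem:sup}
For $q\in K$ and small $r$,
\begin{equation}\label{E:crude}
\sup_{B_{r/2}(q)\cap\spt V}w\le Cr^{-n}\int_{B_r(q)}w\,dV+Cr^2.
\end{equation}
If $q\in\Si$ and $B_r(q)\cap\spt\sigma^K=\emptyset$, then \eqref{E:crude} holds without the last term.
\end{lemma}

\begin{proof}
Take Fermi coordinates $(x',x'')$ for $\partial M$ centered at $q\in K$, such that $T_q\Si$ is the $x'$-plane and $d$ is one of the coordinates $x''$. The function $f=(r^4+|x''|^2)^{1/2}$ is convex and $1$-Lipschitz in these coordinates. Hence $\Delta_Sf\ge-C\ge-Cr^{-2}f$. Moreover $\partial_\nu f=0$ on $\partial M$, and $f$ is comparable to $w+r^2$ on $B_r(q)$. Now \eqref{E:crude} follows from Lemma \ref{lem:Moser} and \eqref{E:mass}.

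For the second statement, take $f=w_\ep+C_1w^2$ with a large constant $C_1$. By \eqref{E:w2}, \eqref{E:bdry} and \eqref{E:weps}, we have $\Delta_Sf\ge-Cf$ on $\spt V$ and $\partial_\nu f\ge-Cf$ on $\spt\sigma^\partial$. Apply Lemma \ref{lem:Moser} and let $\ep\to0$.
\end{proof}

Fix a small $R_0>0$ such that the $5R_0$-neighborhood of $K$ in $\Si$ avoids $\partial\Si$ and $\lb{\hat\nu,\nu}\ge3/4$ on it. For $q\in K$, let $y\in\R^n$ be normal coordinates on $\Si$ at $q$. Functions of $y$ are extended by $\pi$, and $Z_r=\{|y|<r\}$ denotes the corresponding cylinder near $\Si$.

Fix a smooth radial function $\theta\ge0$ on $\R^n$ with integral one, which is supported in $\{|y|<2\}$ and is a positive constant on the unit ball. Put $\theta_r=r^{-n}\theta(\cdot/r)$. For $r\le R\le R_0$, let $G_{r,R}$ be the radial solution of
\[
-\Delta_0G_{r,R}=\theta_r-\theta_R
\]
which vanishes for $|y|\ge2R$. Here $\Delta_0$ is the Euclidean Laplacian. The flux of $-\nabla G_{r,R}$ through $\{|y|=\tau\}$ is $\int_{|y|<\tau}(\theta_r-\theta_R)$, which lies between $0$ and $\min\{1,C(\tau/r)^n\}$. Thus $G_{r,R}\ge0$, it is non-increasing in $r$, and
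\begin{equation}\label{E:G}
\begin{gathered}
G_{r,R}+|\nabla G_{r,R}|\le C(|y|+r)^{1-n},\qquad|\nabla^2G_{r,R}|\le C(|y|+r)^{-n},\\
\mathsf k(|y|+r)\le C(1+G_{r,R_0})\quad\text{for }|y|\le4R_0.
\end{gathered}
\end{equation}

The next proposition is the key estimate of the paper.

\begin{proposition}\label{prop:key}
Let $\delta\in(0,1)$ and $\rho=\delta\La^{1/2}$. If $k$ is large, depending on $\delta$, then for all $q\in K$ and $R\in[\rho,R_0]$,
\begin{gather}
\int_{Z_R}w\,dV\le C\La R^n,\qquad\int G_{\rho,R_0}\,d\sigma\le C\La,\label{E:key1}\\
\int\lb{\xi,\hat\nu}\,\theta_R\,dV\ge-C(\delta^2+R+t^{1/6})\La.\label{E:key2}
\end{gather}
The constant $C$ does not depend on $\delta$.
\end{proposition}

\begin{proof}
Fix $q$. For the moment, let $\rho$ instead be the smallest number $\rho\ge\delta\La^{1/2}$ such that
\begin{equation}\label{E:stop}
w\le s^{3/2}\quad\text{on }\spt V\cap\overline{Z_{4R_0}},\qquad\text{where }s=(|y|^2+\rho^2)^{1/2}.
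\end{equation}
Then $\rho\le\max\{\delta\La^{1/2},t^{2/3}\}\to0$. We show in Step 4 that $\rho=\delta\La^{1/2}$. By \eqref{E:stop} and $w\le t$,
\begin{equation}\label{E:small}
w\le t^{1/6}s^{5/4}\quad\text{on }\spt V\cap Z_{4R_0}.
\end{equation}
Define
\[
D=\sup_{\rho\le r\le4R_0}r^{-n}\int_{Z_r}w\,dV,\qquad P=\La+\int G_{\rho,R_0}\,d\sigma,\qquad J(R)=\int_{Z_{2R}}ws^{1-n}\,dV.
\]
Decomposing dyadically, we have for $\rho\le R\le R_0$
\begin{equation}\label{E:dyadic}
\int_{Z_{4R_0}}ws^{1/4-n}\,dV\le CD,\qquad J(R)\le CRD,\qquad J(R_0)\le CRD+R^{1-n}\La.
\end{equation}
By \eqref{E:G} and Lemma \ref{lem:energy}, $\int_{Z_{4R_0}}s^{2-n}d\sigma\le CP$.

\vspace{0.5em}
\textbf{Step 1}: \emph{The nonlinear errors}. We claim that
\begin{equation}\label{E:err}
\mc E:=\int_{Z_{2R_0}}(e^2+w^2s^{-2})s^{1-n}\,dV+\int_{Z_{4R_0}}ws^{1-n}\,d\sigma\le Ct^{1/6}(D+P).
\end{equation}
Let $\chi(y)$ be a cutoff function supported in $Z_{4R_0}$ and equal to one on $Z_{2R_0}$. Test \eqref{E:first} with $\chi^2s^{1-n}\nabla(w^2/2)$. By \eqref{E:w2} and Young's inequality,
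\[
\mc E\le C\int_{Z_{4R_0}}w^2s^{-1-n}\,dV+C\int_{Z_{4R_0}}ws^{1-n}\,d\sigma.
\]
Applying \eqref{E:small} to one factor $w$ in each integral proves \eqref{E:err}.

\vspace{0.5em}
\textbf{Step 2}: \emph{The potential controls the height}. Let $\rho\le r\le R_0$ and $G=G_{r,R_0}$. By \eqref{E:G},
\[
\Delta_SG=\theta_{R_0}-\theta_r+O\big(s^{1-n}+(w+e)s^{-n}\big).
\]
Test \eqref{E:first} with $X=G\nabla w_\ep-w_\ep\nabla G$. We have $\dv_SX=G\Delta_Sw_\ep-w_\ep\Delta_SG$ and $|X|\le G_{\rho,R_0}+Cw_\ep s^{1-n}$. Use \eqref{E:weps} and let $\ep\to0$. Since
\begin{equation}\label{E:Young}
w(w+e)s^{-n}\le C(e^2+w^2s^{-2})s^{1-n},
\end{equation}
we obtain $\int w\,\theta_r\,dV\le C(P+J(R_0)+\mc E)$. Radii $r\ge R_0$ contribute at most $C\La$ to $D$. Hence
\begin{equation}\label{E:D}
D\le C(P+J(R_0)+\mc E).
\end{equation}

\vspace{0.5em}
\textbf{Step 3}: \emph{The constraint $\spt V\subset M$ controls the potential}. Let $\rho\le R\le R_0$ and $\phi=G_{\rho,R}\,\hat\nu$. Then $\mc L\phi=(\theta_R-\theta_\rho)\hat\nu+O(s^{1-n})$, and $\lb{X_\phi,\nu}\ge\frac12G_{\rho,R}-Cws^{1-n}$ on $\spt\sigma$. From \eqref{E:first}, \eqref{E:divX} and \eqref{E:Young} we get
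\[
\frac12\int G_{\rho,R}\,d\sigma+\int\lb{\xi,\hat\nu}\theta_\rho\,dV\le\int\lb{\xi,\hat\nu}\theta_R\,dV+C(J(R)+\mc E).
\]
The function $d|_\Si$ is non-negative and vanishes at the interior point $q$, so it is at most $C|y|^2$. On $\spt V\cap Z_{2\rho}$ we have $d\ge0$ and $w^2\le C\rho^3$. So \eqref{E:d} gives $\lb{\xi,\hat\nu}\ge-C\rho^2$ on this set. The set lies in $B_{C\rho}(q)$, and has mass at most $C\rho^n$ by \eqref{E:mass}. Therefore
\begin{equation}\label{E:Riesz}
\frac12\int G_{\rho,R}\,d\sigma\le\int\lb{\xi,\hat\nu}\theta_R\,dV+C(\rho^2+J(R)+\mc E).
\end{equation}
Take $R=R_0$ here, and combine with \eqref{E:dyadic}, \eqref{E:err} and \eqref{E:D}. For any $R_1\in[\rho,R_0]$ we find
\[
D+P\le C(R_1^{1-n}\La+\rho^2)+C(R_1+t^{1/6})(D+P).
\]
Fixing $R_1$ small, we conclude for large $k$ that
\begin{equation}\label{E:DP}
D+P\le C(\La+\rho^2).
\end{equation}

\vspace{0.5em}
\textbf{Step 4}: \emph{The stopping scale}. Suppose that $\rho>\delta\La^{1/2}$. Then equality holds in \eqref{E:stop} at some point $x$. The number $s=s(x)$ satisfies $\rho\le s\le t^{2/3}$, and $\dist(x,q)\le2s$. Apply \eqref{E:crude} with $r=5s$, noting that $B_r(q)\subset Z_{2r}$. By \eqref{E:DP},
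\[
s^{3/2}=w(x)\le C(D+s^2)\le C\delta^{-2}s^2.
\]
This is impossible for large $k$, because $s\le t^{2/3}\to0$. Hence $\rho=\delta\La^{1/2}$. Now \eqref{E:DP} gives \eqref{E:key1}. The left side of \eqref{E:Riesz} is non-negative, so \eqref{E:dyadic} and \eqref{E:err} give \eqref{E:key2}.
\end{proof}

\section{Existence of Jacobi fields}\label{S:Jacobi}

\subsection{The limit of the normalized heights}
We keep the setting of Section \ref{S:height}, and regard $v_k=\xi/\La_k$ as a map into $\R^L$. Then $\int|v_k|\,dV_k=1$. By Lemma \ref{lem:energy}, we can pass to a subsequence along which
\[
|v_k|\,\|V_k\|\rightharpoonup\alpha,\qquad\sigma_k^K/\La_k\rightharpoonup\mu,
\]
and along which $v_k\|V_k\|$ converges weakly. Here $\alpha$ is a probability measure on $\Si$, and $\mu$ is a finite measure on $K$.

\begin{proposition}\label{prop:limit}
The limit of $v_k\|V_k\|$ is $u\,\mc H^n|_\Si$ for a normal section $u\in W^{1,2}\cap L^\infty$. The measure $\mu$ has finite energy, $\lb{u,\nu}\ge0$ quasi-everywhere on $K$, and
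\begin{equation}\label{E:weak}
Q(u,\phi)=-\int\lb{\phi,\nu}\,d\mu\qquad\text{for all }\phi\in W^{1,2}.
\end{equation}
If $\Index(\Si\setminus\spt\mu)=\Index(\Si)$, then $u$ is a Jacobi field, possibly zero, and $\mu=0$.
\end{proposition}

\begin{proof}
By \eqref{E:key1}, $\alpha(B_r(q))\le Cr^n$ for all $q\in K$ and $r>0$. Let $x\in\Si\setminus K$, and let $r$ be the smaller of $\frac12\dist(x,K)$ and a small fixed constant. For large $k$, the ball $B_r(x)$ misses $\spt\sigma_k^K$. Moreover $\int_{B_r(x)}|v_k|\,dV_k\le Cr^n$. This is trivial if $r$ is the fixed constant, and otherwise follows from \eqref{E:key1} at a nearest point of $K$. By Lemma \ref{lem:sup}, $|v_k|\le C$ on $\spt V_k\cap B_{r/2}(x)$ for large $k$, with $C$ independent of $x$. Thus the upper $n$-density of $\alpha$ is bounded everywhere, and $\alpha\le C\mc H^n|_\Si$. So the limit of $v_k\|V_k\|$ has a bounded density $u$, which is normal because $\xi$ is.

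Let $\phi$ be smooth with $\mc B\phi=0$. Test \eqref{E:first} with $X_\phi$ and divide by $\La_k$. By Lemma \ref{lem:energy}, the errors in \eqref{E:divX} and \eqref{E:bdry} contribute $O(t_k)$. Hence
\begin{equation}\label{E:veryweak}
\int_\Si\lb{u,\mc L\phi}=\int\lb{\phi,\nu}\,d\mu.
\end{equation}
By \eqref{E:key1}, $\int G_{r,R_0}\,d\mu\le C$ for every $r\in(0,R_0]$ and $q\in K$. Letting $r\to0$ in \eqref{E:G} shows that $\int\mathsf k(\dist(q,\cdot))\,d\mu\le C$ on $K$. So $\mu$ has finite energy.

For large $\lambda$, the Lax-Milgram theorem now gives $u'\in W^{1,2}$ with
\[
Q(u',\phi)+\lambda\int_\Si\lb{u',\phi}=\lambda\int_\Si\lb{u,\phi}-\int\lb{\phi,\nu}\,d\mu\qquad\text{for all }\phi\in W^{1,2}.
\]
By \eqref{E:veryweak}, $u-u'$ is orthogonal to $(\lambda-\mc L)\phi$ whenever $\phi$ is smooth and $\mc B\phi=0$. Every smooth section has this form. So $u=u'$, and \eqref{E:weak} holds.

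Letting $k\to\infty$ and then $\delta\to0$ in \eqref{E:key2} gives $\int_\Si\lb{u,\hat\nu}\theta_R\ge-CR$. Hence $\lb{u,\nu}\ge0$ at each Lebesgue point of $u$ in $K$, and so quasi-everywhere on $K$. In particular
\[
Q(u,u)=-\int\lb{u,\nu}\,d\mu\le0.
\]

Finally assume that the two indices agree. Choose $E\subset H(\Si\setminus\spt\mu)$ of dimension $\Index(\Si)$ on which $Q$ is negative definite. Then $W^{1,2}=E\oplus E^\perp$, with the complement taken with respect to $Q$, and $Q\ge0$ on $E^\perp$. By \eqref{E:weak}, $u\in E^\perp$. Thus $Q(u,u)=0$, and the Cauchy-Schwarz inequality gives $Q(u,E^\perp)=0$. So $Q(u,\cdot)=0$. Hence $u$ is a Jacobi field, and $\mu=0$ by \eqref{E:weak}.
\end{proof}

\subsection{Multiplicity one}
The set $K$ may have positive volume, and $V_k$ need not be graphical near it. So we still have to exclude cancellation in the weak limit. The first step below is the truncation argument of Boccardo-Gallou\"et \cite{BG}.

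\begin{lemma}\label{lem:nonzero}
If $m=1$, then $u\ne0$.
\end{lemma}

\begin{proof}
Let $p=1+1/n$. We first show that
\begin{equation}\label{E:BG}
\int\big(|\nabla^Sv_k|+|v_k|^p\big)\,dV_k\le C.
\end{equation}
Let $\Phi$ be the even function with $\Phi(0)=0$ and $\Phi''(\tau)=(1+\tau^2)^{-p/2}$. Then $\tau\Phi''\le\Phi'\le C$ for $\tau\ge0$. By \eqref{E:w2}, the smooth function $F=\La\Phi(w/\La)$ satisfies
\[
\Delta_SF\ge\La^{-1}\Phi''(w/\La)\,e^2-C(w+e^2).
\]
We have $|\nabla F|\le C$. On $\spt\sigma^\partial$ we have $|\partial_\nu F|\le Cw\le C\La$, by \eqref{E:bdry} and Lemma \ref{lem:sup}. Also $\sigma(M)\le C$ by \eqref{E:trace}. Testing \eqref{E:first} with $\nabla F$ and using Lemma \ref{lem:energy}, we get
\[
\int(e/\La)^2f^{-p}\,dV\le C,\qquad\text{where } f=(1+|v_k|^2)^{1/2}.
\]
Put $T=\int(e/\La)\,dV$. By \eqref{E:Sobolev}, $\|f\|_{L^p}\le C(1+T)$. By the Cauchy-Schwarz inequality, $T\le C\|f\|_{L^p}^{p/2}$. As $p<2$, both quantities are bounded. Since $|\nabla^S\xi|\le C(e+w)$, \eqref{E:BG} follows.

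Suppose that $u=0$. Let $f_k$ be a fixed component of $v_k$ or of $-v_k$, and let $\ep>0$. By \eqref{E:BG} and slicing \cite[4.10]{Al}, there are $c_k\in(\ep,2\ep)$ such that the restriction $V_k'$ of $V_k$ to $\{f_k>c_k\}$ has total first variation at most $C(1+\ep^{-1})$. By the compactness theorem for integral varifolds \cite[6.4]{Al}, a subsequence of $V_k'$ converges to an integral varifold. Its weight is at most $\mc H^n|_\Si$, so it equals $\mc H^n|_E$ for a Borel set $E\subset\Si$. Consequently $\|V_k\|-\|V_k'\|\rightharpoonup\mc H^n|_{\Si\setminus E}$.

By the $L^p$ bound, subsequential limits of $f_k\|V_k'\|$ and $f_k(\|V_k\|-\|V_k'\|)$ are absolutely continuous with respect to $\mc H^n|_E$ and $\mc H^n|_{\Si\setminus E}$ respectively. Their sum is zero, so both vanish. Hence $\limsup\int(f_k)_+\,dV_k\le2\ep\,\mc H^n(\Si)$. As $\ep$ and the component were arbitrary, $\int|v_k|\,dV_k\to0$. This contradicts the normalization.
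\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Combine Proposition \ref{prop:limit} and Lemma \ref{lem:nonzero}. Equation \eqref{E:weak} is the weak form of the two equations in \eqref{E:limit}. The statement about $\spt\mu$ follows from the definition of $\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Take $V_k=|\Si_k|$. Since $\partial\Si_k$ does not accumulate on $K\setminus\W$, we have $\spt\mu\subset\W$. By \eqref{E:index} and Proposition \ref{prop:limit}, $u$ is a Jacobi field and $\mu=0$.

\vspace{0.5em}
{\em\underline{Case 1:} $m=1$.} Then $u\ne0$ by Lemma \ref{lem:nonzero}.

\vspace{0.5em}
{\em\underline{Case 2:} $m\ge2$ and $\Si$ has a unit normal $\mathbf n$.} We show that $\lambda_1=\lambda_1(\Si)$ is zero. A positive first eigenfunction $\varphi$ is then the required Jacobi field.

On compact subsets of $\Si\setminus\W$, the difference between the top and bottom sheets is positive. It solves a linear elliptic equation and boundary condition whose coefficients converge to those of $\mc L$ and $\mc B$; see \cite[\S6]{ACS}. After normalization at a point, the Harnack inequality gives in the limit a positive solution $\psi$ of $\mc L\psi=0$, $\mc B\psi=0$ on each component of $\Si\setminus\W$. Then $Q(f\psi,f\psi)=\int\psi^2|\nabla f|^2$ for $f$ vanishing near $\W$. So $\Index(\Si\setminus\W)=0$, and \eqref{E:index} gives $\lambda_1\ge0$.

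For the opposite inequality, let $z=\lb{\xi,\mathbf n}$ and $X=X_{\varphi\mathbf n}$. Test \eqref{E:first} with $\tanh(z/\ep)X$. We have $\lb{\nabla^Sz,X}\ge\varphi e^2-C|z|$, and $\ep^{-1}|z|\tanh'(z/\ep)$ tends to zero boundedly as $\ep\to0$. Therefore
\[
\int\sgn(z)\dv_SX\,dV_k\le\int|\lb{X,\nu}|\,d\sigma_k.
\]
By Lemmas \ref{lem:fields} and \ref{lem:energy}, this gives $\lambda_1\int w\varphi\,dV_k\le C\sigma_k^K(M)+Ct_k\La_k$. Dividing by $\La_k$, we get in the limit $\lambda_1\int\varphi\,d\alpha\le C\mu(K)=0$. Hence $\lambda_1\le0$.

\vspace{0.5em}
{\em\underline{Case 3:} $m\ge2$ and $\Si$ is one-sided.} All our arguments take place in a tubular neighborhood of $\Si$. Lift $\Si_k$ to the double cover of this neighborhood in which $\Si$ becomes two-sided, and apply the above proof there. \qed

\section{Limits without Jacobi fields}\label{S:sharp}

From now on $\Si$ is as in Theorem \ref{thm:sharp}, and normal sections are identified with functions. We use Fermi coordinates $(y,z)\in\Si\times\R$ near $\Si$, in which $g=dz^2+\gamma_z$. Let $\mc G=\mc L^{-1}$. Its kernel is symmetric, continuous off the diagonal, and bounded in absolute value by $C\,\mathsf k(\dist(y,y'))$.

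\subsection{Choice of the charges}

\begin{lemma}\label{lem:charges}
Suppose that $\lambda_I(\Si\setminus\W)>0$. Then there are disjoint compact sets $K_+,K_-\subset\W$ with $K=K_+\cup K_-\ne\emptyset$ and the following property. For every $r>0$ there is a signed measure $\mu$ with finite support in $\Si\setminus K$, whose atoms of sign $\pm$ lie within distance $r$ of $K_\pm$, such that $\pm\mc G\mu>0$ on $K_\pm$.
\end{lemma}

\begin{proof}
\textbf{Step 1}: \emph{A distribution on $\W$}. Split $H=H(\Si\setminus\W)$ into its spectral subspaces $H_{\le0}$ and $H_{>0}$. Since $\dim H_{\le0}<I$, there is $f\in W^{1,2}$ with $Q(f,f)<0$ and $Q(f,H_{\le0})=0$. The form $Q$ is coercive on $H_{>0}$. Subtracting from $f$ its $Q$-orthogonal projection to $H_{>0}$, we get $f'$ with $Q(f',H)=0$ and $Q(f',f')<0$. So $T=\mc Lf'\in W^{-1,2}$ annihilates $H$, and $\lb{T,\mc GT}>0$.

\vspace{0.5em}
\textbf{Step 2}: \emph{A reference measure}. Call a finite measure $\fm\ge0$ \emph{good} if its support is a subset of $\W$ of volume zero and
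\begin{equation}\label{E:Kato}
\lim_{r\to0}\ \sup_{y\in\Si}\int_{\dist(y,y')<r}\mathsf k(\dist(y,y'))\,d\fm(y')=0.
\end{equation}
Good measures have finite energy. We claim that every Borel set $E\subset\W$ of positive capacity carries a non-zero good measure. If $E$ has positive volume, Fubini's theorem gives a compact subset of $E$ which lies in a smooth hypersurface and has positive $\mc H^{n-1}$-measure, and we restrict $\mc H^{n-1}$ to it. Otherwise take a non-zero measure of finite energy supported in $E$. By Egorov's theorem, the integrals in \eqref{E:Kato} tend to zero uniformly for $y$ in a compact set of positive measure. The restriction to this set is good, as one sees by comparing a general $y$ with a nearest point of the set.

It follows that a $W^{1,2}$ function annihilated by all good measures vanishes quasi-everywhere on $\W$, and so belongs to $H$. By the Hahn-Banach theorem, $T$ is a limit in $W^{-1,2}$ of linear combinations of good measures. Hence there are a good measure $\fm$ and a bounded function $f$ with $\int f\,\mc G(f\fm)\,d\fm>0$.

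\vspace{0.5em}
\textbf{Step 3}: \emph{Matching the signs}. By \eqref{E:Kato} and Schur's test, $f\mapsto\mc G(f\fm)$ is the sum of an operator with continuous kernel and an operator of arbitrarily small norm on both $L^2(\fm)$ and $L^\infty(\fm)$. So it is compact and self-adjoint on $L^2(\fm)$, and its eigenfunctions with non-zero eigenvalue are bounded. By Step 2 it has an eigenvalue $\kappa>0$, with an eigenfunction $f$. The function $u=\mc G(f\fm)$ is continuous on $\Si$ by \eqref{E:Kato}, and $u=\kappa^{-1}\mc G(u\fm)$. Set
\[
K_\pm=\spt\fm\cap\{\pm u\ge\ep\},\qquad\mu_\pm=\kappa^{-1}|u|\,\fm|_{K_\pm},\qquad u_\ep=\mc G(\mu_+-\mu_-).
\]
As $\ep\to0$ we have $\fm\{0<|u|<\ep\}\to0$, so \eqref{E:Kato} gives $\sup|u-u_\ep|=o(\ep)$. Fix $\ep$ so small that $K\ne\emptyset$ and $\pm u_\ep>0$ on $K_\pm$.

\vspace{0.5em}
\textbf{Step 4}: \emph{Discretization}. The functions $e^{\tau\mc L}\mu_\pm$ are smooth and non-negative, and tend to zero uniformly away from $K_\pm$ as $\tau\to0$. The potential of their difference is $e^{\tau\mc L}u_\ep$, which converges uniformly to the continuous function $u_\ep$. Assume that $2r<\dist(K_+,K_-)$. Take $\tau$ small, and restrict $e^{\tau\mc L}\mu_\pm$ to $\{r'\le\dist(\cdot,K_\pm)<r\}$. Since $K$ has volume zero, this changes the potential by a uniformly small amount if $r'>0$ is small. Finally replace the restricted densities by Riemann sums, whose potentials converge uniformly on $K$. The strict signs on $K_\pm$ survive these approximations.
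\end{proof}

\subsection{Construction of the domain}
The following gluing result is proved in the Appendix.

\begin{proposition}\label{prop:glue}
Let $\mu=\sum_jc_j\delta_{p_j}$ be a finite sum, with distinct points $p_j$ and $c_j\ne0$. There are $r_1>0$ and, for all small $t>0$, a compact embedded minimal hypersurface $\Si_t$ and affine functions $\ell_j$ of the normal coordinates at $p_j$, with the following properties as $t\to0$.
\begin{enumerate}
\item $\Si_t\to\Si$ as varifolds and in Hausdorff distance. Over each compact subset of $\Si\setminus\{p_j\}$, $\Si_t$ is the graph of $t^{n-1}(\mc G\mu+o(1))$, and it converges smoothly.
\item $\ell_j\to0$, and $c_j\ell_j<0$ on $B^\Si_{r_1}(p_j)$.
\item $\partial\Si_t$ has one component for each $j$, which shrinks to $p_j$. Along it $\Si_t$ meets $\{z=\ell_j\}$ orthogonally. At all other points of $\Si_t$ over $B^\Si_{r_1}(p_j)$ we have $c_j(z-\ell_j)>0$.
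\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We first check that (2) implies (1). Let $\W$ be a neighborhood of $\W_0$, with $\lambda_I(\Si\setminus\W_0)\ge0$. If $\lambda_I(\Si\setminus\W)\le0$, there is a non-zero $f\in H(\Si\setminus\W)$ with $Q(f,f)\le0$ which is orthogonal to the first $I-1$ eigenfunctions of $\Si\setminus\W_0$. Then $\mc Lf=0$ on $\Si\setminus\W_0$. But $f$ vanishes near $\W_0\neq\emptyset$, and hence on an open subset of each component of $\Si\setminus\W_0$. This contradicts unique continuation.

Now assume (1). By Lemma \ref{lem:charges}, we can choose inductively measures $\mu_k$, small closed balls $B_{k,j}$ centered at their atoms, and compact neighborhoods $N_k^\pm$ of $K_\pm$, as follows. Each ball is given the sign of its atom.
\begin{itemize}
\item All the balls are disjoint from each other and from $K$. The radius of $B_{k,j}$ is less than the number $r_1$ given by Proposition \ref{prop:glue} for $\mu_k$.
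\item The sets $N_k^\pm$ miss the balls $B_{k,j}$, and $\pm\mc G\mu_k>0$ on $N_k^\pm$.
\item The balls $B_{k,j}$ of sign $\pm$ lie within distance $1/k$ of $K_\pm$, and inside $N_i^\pm$ for all $i<k$.
\end{itemize}
Let $0\le\chi_{k,j}\le1$ be supported in $B_{k,j}$ and equal to one near its center. Choose small smooth functions $\psi_0^\pm\ge0$ which vanish exactly on $K_\pm$ and satisfy $\|\chi_{k,j}\psi_0^\pm\|_{C^k}\le2^{-k}$ for all balls of sign $\pm$. This is possible because these balls are locally finite in $\Si\setminus K_\pm$.

Let $\Si_k$ and $\ell_{k,j}$ be given by Proposition \ref{prop:glue} for $\mu_k$ and a parameter $t_k$. Summing over the balls of sign $\pm$, define
\[
\psi^\pm=\psi_0^\pm+\sum\chi_{k,j}\,(\mp\ell_{k,j}-\psi_0^\pm),\qquad M=\{-\psi^+(y)\le z\le\psi^-(y)\}.
\]
If the $t_k$ are small enough, then $\psi^\pm$ is smooth, non-negative and vanishes exactly on $K_\pm$. Since $\psi^++\psi^->0$, $M$ is a smooth compact domain with $\Si\subset M$ and $\Si\cap\partial M=K$.

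We choose the $t_k$ inductively so that $z>-\psi^+$ on $\Si_k$, except on its boundary components at the positive atoms. There are three regions.
\begin{itemize}
\item Over $N_k^+$ we have $z>0$ on $\Si_k$ for small $t_k$, by property (1).
\item On a positive ball $B_{k,j}$ we have $-\psi^+\le\ell_{k,j}$ for small $t_k$, with equality near the center. So property (3) applies, and it also gives the free boundary condition.
\item On the rest of $\Si$, the function $\psi^+$ depends only on $t_1,\dots,t_{k-1}$ and has a positive lower bound, while $\sup_{\Si_k}|z|\to0$ as $t_k\to0$.
\end{itemize}
The same argument applies to $\psi^-$. So $\Si_k$ is a properly embedded FBMH in $M$, with non-empty boundary. By property (1), we can also take $t_k$ so small that $\Si_k\to\Si$ as varifolds, and smoothly away from $K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (1) is Theorem \ref{thm:main} with $\W=\Si$.

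In part (2), the boundary curves of $\Si_k$ near $K$ have total length tending to zero by Lemma \ref{lem:energy}. After passing to a subsequence, they converge to a finite set. So the measure $\mu$ in Theorem \ref{thm:one} has finite support and finite energy, and must vanish.

For part (3), let $\gamma$ be the metric of $\Si$ and take $g=dz^2+\cos^2(\ep z)\gamma$. Then $\Si$ is totally geodesic and $\mc L=\Delta+n\ep^2$. Since $\W$ has positive capacity, the first Dirichlet eigenvalue of $-\Delta$ on $\Si\setminus\W$ is positive. So for small $\ep>0$, $\Si$ has index one and no non-trivial Jacobi field, and $\lambda_1(\Si\setminus\W)>0$. Now apply Theorem \ref{thm:sharp}.
\end{proof}

\section{Appendix: Attaching half-catenoids}\label{S:appendix}

Here we prove Proposition \ref{prop:glue}. We use weighted H\"older spaces, as is usual in gluing constructions with catenoids (compare \cite{FP}). We describe the construction near one point $p_j$ with $c_j>0$, and drop the index $j$. If $c_j<0$, one replaces $z$ by $-z$ near $p_j$. Let $y$ be normal coordinates at $p_j$, and let $r$ be a smooth positive function on $\Si\setminus\{p_j\}$ which equals $|y|$ near each $p_j$. Put
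\[
\delta=\tfrac52-n,\qquad\ep=t\ \text{ if }n\ge3,\qquad\ep=t|\log t|\ \text{ if }n=2.
\]
Constants may depend on $\mu$. The pointwise bounds in Step 1 also hold for derivatives, with a factor $r^{-1}$ for each derivative.

\vspace{0.5em}
\textbf{Step 1}: \emph{The approximate solution}. Let $\Gamma=-r^{2-n}/(n-2)$ for $n\ge3$, and $\Gamma=\log r$ for $n=2$. Write $c_j=|S^{n-1}|a^{n-1}$ and $\tau=at$. Near $p_j$,
\[
v:=\mc G\mu=a^{n-1}\Gamma+v_0+v_1,\qquad v_1=O(r^{3-n}),
\]
where $v_0$ is a constant, taken to be zero for $n\ge3$. The unit half-catenoid $\mc C$ is the radial graph of $\varphi(s)=\int_1^s(x^{2n-2}-1)^{-1/2}dx$. We have
\[
\tau\varphi(r/\tau)=h_\tau+\tau^{n-1}\Gamma+E,\qquad E=O\big(r(t/r)^{3n-3}\big)\ \text{ for }r\ge2\tau.
\]
Here $h_\tau=\tau\varphi(\infty)$ for $n\ge3$ and $h_\tau=\tau\log(2/\tau)$ for $n=2$, so $h_\tau$ is comparable to $\ep$.

Let $\chi$ be a fixed cutoff function equal to one near $p_j$. Let $\zeta$ be a cutoff function of $r/\tau$, equal to one for $r\le2\tau$ and zero for $r\ge3\tau$. Let $\Si^0$ be the graph of
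\[
U=t^{n-1}v+\chi E-\zeta\,t^{n-1}v_1
\]
over the complement of the discs $\{r<\tau\}$. For $r\le2\tau$, it is the coordinate catenoid $\tau\mc C$, with its waist at the height $z_0=-h_\tau+t^{n-1}v_0$. Along the waist $\partial_z$ is tangent to $\Si^0$. So $\Si^0$ meets $\{z=z_0\}$ orthogonally in the metric $g$.

We claim that its mean curvature satisfies
\begin{equation}\label{E:H0}
H^0=O\big((\ep/t)(t/r)^{2n-2}\big).
\end{equation}
For $r\le4\tau$, after scaling by $1/t$, the metric is Euclidean and $\Si^0$ is a catenoid, both up to $O(\ep)$. This gives \eqref{E:H0} there. Where $r$ is bounded below, $U=t^{n-1}v+O(t^{3n-3})$ and the claim follows from $\mc Lv=0$. In between, we have
\[
H^0=\mc LU+\mc N(U)+O\big((|U|+r^2|\nabla U|^2)|\nabla^2U|+|\nabla U|^2+U^2\big),
\]
where $\mc N(U)=O(|\nabla U|^2|\nabla^2U|)$ is the nonlinear part of the Euclidean mean curvature operator. Since $\nabla U=O((t/r)^{n-1})$ and $U=O((\ep/t)\,r(t/r)^{n-1})$, the last term obeys \eqref{E:H0}. Up to $O((t/r)^{3n-3})$, the first two terms add up to $\Delta_0E+\mc N(\tau\varphi(r/\tau))$, which is zero because the catenoid is minimal. This proves the claim.

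\vspace{0.5em}
\textbf{Step 2}: \emph{The nonlinear problem}. On $\Si^0$, let $\|f\|_{i,\delta}$ be the supremum of $r^{-\delta}$ times the $C^{i,1/2}$ norm of $f$ on unit balls of the metric $r^{-2}g$. The unknown is $X=(f,b,\beta)$, where $f\in C^{2,1/2}(\Si^0)$, and there are a vector $b\in\R^n$ and a number $\beta$ for each neck. For $n\ge3$ we set $\beta=0$. On each waist we require $f$ to be orthogonal to the spherical harmonics of degree one, and for $n=2$ also to the constants. Put
\[
\|X\|=\|f\|_{2,\delta}+t^{1-\delta}|b|+|\beta|.
\]

Let $N_{\mc C}$ be the upward Euclidean unit normal of the catenoid, and $N=\zeta N_{\mc C}+(1-\zeta)\partial_z$. Move each point of $\Si^0$ by $fN$ in the coordinates $(y,z)$, and then apply the diffeomorphism
\[
(y,z)\mapsto(y,\ z+\zeta\,b\cdot y+\beta\chi).
\]
As $N$ is horizontal on the waist, the boundary of the new hypersurface lies in $\{z=\ell\}$, where $\ell=z_0+\beta+b\cdot y$. Let $F(X)$ be the pair formed by its mean curvature and, on its boundary, the inner product of its unit normal with that of $\{z=\ell\}$. We measure the first entry by $\|\cdot\|_{0,\delta-2}$, and the second by $t^{1-\delta}$ times the $C^{1,1/2}$ norm in the metric $r^{-2}g$. Since $2-\delta\le2n-2$, \eqref{E:H0} gives
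\begin{equation}\label{E:F0}
\|F(0)\|\le C\ep\,t^{1-\delta}.
\end{equation}

After scaling by $1/r$ about any point, $\Si^0$ and $g$ have uniformly bounded geometry. We view $\beta$ as a parameter in the metric, by pulling $g$ back. Then $r$ times the mean curvature, and the boundary term, are functions with uniformly bounded derivatives of $f/r$, $\nabla f$, $r\nabla^2f$, $b$ and $\beta$, as long as these are small. The vector $b$ enters only for $r\le4\tau$. Each argument is $O(r^{\delta-1}\|X\|)$ where it enters, and $\delta<1$. So $DF(0)$ is uniformly bounded, and
\begin{equation}\label{E:quad}
\|DF(X)-DF(0)\|\le Ct^{\delta-1}\|X\|\qquad\text{whenever $t^{\delta-1}\|X\|$ is small}.
\end{equation}

\vspace{0.5em}
\textbf{Step 3}: \emph{$DF(0)$ has a uniformly bounded inverse}. This operator is an elliptic problem of Neumann type, with as many extra parameters as constraints. So it is Fredholm of index zero, and it suffices to rule out a sequence $t\to0$ with $\|X\|=1$ and $\|DF(0)X\|\to0$. We take subsequential limits in three regions.

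On $\Si\setminus\{p_j\}$, the limit satisfies $\mc L(f+\sum\beta\chi)=0$ and $|f|\le Cr^\delta$. Since $\delta>2-n$, the singularities are removable, and so $f+\sum\beta\chi=0$. For $n=2$ we have $\delta>0$, so evaluation at $p_j$ gives $\beta=0$. In all dimensions, therefore, $\beta\to0$ and the limit of $f$ is zero.

At scales $t\ll r\ll1$, the rescaled limit is harmonic on $\R^n\setminus\{0\}$ and bounded by $Cr^\delta$. It vanishes because $\delta$ is not an integer.

At the scale $\tau$, denote the limits of $\tau^{-\delta}f$ and $\tau^{1-\delta}b$ again by $f$ and $b$. The normal displacement
\[
\psi=f\lb{N,N_{\mc C}}+\zeta\,(b\cdot y)\lb{\partial_z,N_{\mc C}}
\]
solves the Jacobi equation on $\mc C$, satisfies $|\psi|\le Cr^\delta$, and equals $f$ on the waist $\{|y|=1\}$. There $N_{\mc C}=-y$, and the linearized angle condition is $\partial_sf=b\cdot y$, with $s$ the distance from the waist. As $\partial_s\lb{\partial_z,N_{\mc C}}=n-1$ on the waist, this reads $\partial_s\psi=n\,b\cdot y$. We expand $\psi$ in spherical harmonics.
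\begin{itemize}
\item In degree zero, the Neumann condition leaves only multiples of the dilation field. This field equals $-1$ on the waist, and tends to $\varphi(\infty)\ne0$ at infinity if $n\ge3$. It is excluded by the constraint for $n=2$, and by $\delta<0$ for $n\ge3$.
\item In degree one, the solutions are spanned by rotations, which grow linearly, and horizontal translations, which have profile $r^{1-n}$ and satisfy $\partial_s\psi=0$ on the waist. Since $\delta<1$, only translations occur. Hence $b=0$, and the constraint removes the translations.
\item In degree $l\ge2$, the profile satisfies the Neumann condition. It cannot grow like $r^l$, so it is $O(r^{2-n-l})$. Its quotient by the positive profile $r^{1-n}$ satisfies the Neumann condition, tends to zero, and solves an equation with negative zeroth order coefficient. It vanishes by the maximum principle.
\end{itemize}

Thus $\beta\to0$, $t^{1-\delta}b\to0$, and all three kinds of limit of $f$ vanish. Following a point where $r^{-\delta}|f|$ is largest, we see that $\sup r^{-\delta}|f|\to0$. The Schauder estimates then give $\|X\|\to0$, a contradiction.

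\vspace{0.5em}
\textbf{Step 4}: \emph{Conclusion}. By \eqref{E:F0}, \eqref{E:quad} and $\ep\to0$, the contraction mapping principle gives a solution of $F(X)=0$ with $\|X\|\le C\ep t^{1-\delta}$. In particular
\[
|f|/r+|\nabla f|+r|\nabla^2f|+|b|\le C\ep,\qquad\beta=o(\ep).
\]
So the resulting minimal hypersurface $\Si_t$ is embedded, and it is smooth by elliptic regularity. Since $\ep t^{1-\delta}=o(t^{n-1})$, property (1) holds. Since $\ell\le-c\ep+C\ep|y|$ with $c>0$, property (2) holds for small $r_1$.

It remains to check the inequality in (3). For $r\le4\tau$, the rescaled pair $(\Si_t,\{z=\ell\})$ converges in $C^2$ to $\mc C$ and the plane of its waist. These are transverse, so $z>\ell$ off the boundary. For $4\tau\le r\le r_1$,
\[
z-\ell=\tau\varphi(r/\tau)+t^{n-1}v_1+f-b\cdot y=\tau\varphi(r/\tau)+O(\ep r).
\]
If $n\ge3$, then $\ep r=tr$ and $\tau\varphi(r/\tau)\ge\tau\varphi(4)$. If $n=2$, then $\ep r\le C\tau r(|\log r|+\log(r/\tau))$ and $\tau\varphi(r/\tau)\ge\tau\log(r/\tau)$. In both cases $z-\ell>0$ if $r_1$ is small, independently of $t$. This proves Proposition \ref{prop:glue}. \qed

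\end{document}
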